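# Replica Symmetry Breaking to All Orders in the Random Replicant Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the random replicant model at small self-interaction $a$, where Biscari and Parisi found one step of replica symmetry breaking inadequate. We prove that the fitness per species is $a^{-1}[\log(1/a)-\frac14\log\log(1/a)+O(1)]$, and we find the error of the $k$-step solution for every $k$. We also determine the exact order parameter to leading exponential order, and show that its support fills the whole range of overlaps as $a\to0$.

## 1. Introduction

Replicant models describe self-reproducing species that compete for shares of a fixed population. With symmetric interactions the mean fitness increases in time, and the basic static problem is to find its maximum. In the random model of Diederich and Opper [1], the abundances satisfy

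$$x_i\ge0,\qquad \sum_{i=1}^N x_i=N, \tag{1.1}$$

and the fitness is

$$F_J(x)=-\sum_{i<j}J_{ij}x_ix_j-a\sum_i x_i^2 . \tag{1.2}$$

The $J_{ij}$ are independent centred Gaussians of variance $1/N$. Then $a>0$ is the parameter $\tilde a$ in the free energy formulae of Biscari and Parisi [2], and the maximal fitness is minus their ground state energy.

Diederich and Opper gave the replica symmetric solution. Biscari and Parisi showed that it is unstable for $a<1/\sqrt2$ and computed one step of breaking. This agreed better with their simulations, but failed at very small $a$. They asked for the fully broken solution in that region.

Later replica studies found marginal and Gardner phases in the related Lotka–Volterra model [3, 4]. Parisi formulae for unbounded spins were proved by Gueddari and Hachem [5] for that model at positive temperature, and by Chen and Sen [6] on $\ell_p$ spheres. Full breaking was recently proved for the Ising spins of the Sherrington–Kirkpatrick model [7, 8]. To our knowledge, the small-$a$ problem has remained open, also within the replica method.

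We solve it asymptotically. Put $L=\log(1/a)$, and define iterated logarithms by $\ell_0(x)=x$ and $\ell_{j+1}=\max(1,\log\ell_j)$. Throughout, $c$ and $C$ are positive absolute constants.

**Theorem 1.** *For every $a>0$, $N^{-1}\max F_J$ converges in probability to a limit $e(a)$. As $a\to0$,*

$$a\,e(a)=L-\tfrac14\log(8\pi L)+1+\theta(a),\qquad -o(1)\le\theta(a)\le\tfrac12\log2+o(1). \tag{1.3}$$

Let $e_k(a)$ be the optimal $k$-step approximation, defined in (2.4). The solutions considered in [1, 2] correspond to $k=0$ and $k=1$.

**Theorem 2.** *As $a\to0$, uniformly in $k\ge0$,*

$$a\,[e_k(a)-e(a)]=\tfrac12\,\ell_{k+2}(1/a)+O(1). \tag{1.4}$$

Thus one step leaves an error asymptotic to $\frac1{2a}\log\log\log(1/a)$, and each further step adds one logarithm.

The exact solution consists of a self-overlap $Q$, a multiplier $\lambda$ and a convex function $w$ on $[0,Q)$. The slope of $w$ is the zero temperature form of Parisi's function $x(q)$. Let $S$ consist of $Q$ and the points where this slope increases. A $k$-step solution has $|S|\le k+1$.

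**Theorem 3.** *For small $a$ an optimal triple $(Q,\lambda,w)$ exists. Every such triple has $Q\sim L/a^2$, $\lambda\sim2L/a$ and $q_0:=\min S\in[1,2]$. With $y=y(s)=\lambda^2/s$,*

$$y^{-1}e^{-y/4}\le w(s)\le y^{C}e^{-y/4}\qquad(q_0\le s<Q). \tag{1.5}$$

*Every gap $(s_1,s_2)$ of $S$ satisfies*

$$y(s_1)-y(s_2)\le C\log y(s_2). \tag{1.6}$$

*Hence $S/Q$ is within distance $C\log L/L$ of every point of $[0,1]$, and $e_k(a)>e(a)$ for all $k\le cL/a^2$.*

Section 2 gives the variational formula for $e(a)$. Section 3 bounds its nonlinear term above and below, within a factor 2, by an explicit integral, and proves Theorem 1. Sections 4 and 5 prove Theorems 2 and 3.

In biological terms, the effective number of species $N/Q$ is about $Na^2/\log(1/a)$. One may read (1.5) as a hierarchy of dominant species. On the exponential scale, level $s$ contains a fraction $e^{-y/2}$ of the species, with abundances $e^{y/4}$. Even the rarest levels then contribute to the self-overlap.

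## 2. The ground state: variational solution

This section adapts known results to the simplex. We use the control representation of Auffinger and Chen [9], in a martingale form close to those of [10, 11].

Let $B$ be a Brownian motion on $[0,Q]$. We consider non-negative square-integrable martingales

$$M_s=M_0+\int_0^s u_r\,dB_r,\qquad \Gamma(s)=\mathbb E M_s^2 . \tag{2.1}$$

Let $\mathcal W$ be the set of positive, non-decreasing, convex, integrable functions on $[0,Q)$. Write $\gamma=w'$ for the right derivative, with $\gamma(0-)=0$, and $w(Q)=w(Q-)$. Let $\mathcal W_k\subset\mathcal W$ consist of the functions $w_0+\sum_{j=1}^k m_j(s-q_j)_+$ with $m_j,q_j\ge0$. Define

$$\|M\|_w^2=w(0)M_0^2+\int_0^Q w\,\mathbb Eu^2\,ds,\qquad \mathcal L_w(M)=\mathbb E[M_Q(B_Q-\lambda)]-\tfrac12\|M\|_w^2, \tag{2.2}$$

$$\Psi(\lambda,w)=\max_M\mathcal L_w(M),\qquad \mathcal P(Q,\lambda,w)=\lambda+\tfrac12\int_0^Qw+\Psi(\lambda,w). \tag{2.3}$$

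The maximizer is unique by strong concavity. Finally, set

$$\mathcal E_k(Q)=\inf_{\lambda\in\mathbb R,\ w\in\mathcal W_k}\mathcal P,\qquad e_k(a)=\sup_{Q\ge1}\,[\mathcal E_k(Q)-aQ]. \tag{2.4}$$

We drop the index $k$ when $w$ ranges over all of $\mathcal W$.

To recognize the usual functional, take $w\in\mathcal W_k$ and solve

$$\partial_s\Phi+\tfrac12(\Phi''+\gamma\Phi'^2)=0,\qquad \Phi(Q,h)=\frac{h_+^2}{2w(Q)} . \tag{2.5}$$

Where $\gamma$ is constant, $e^{\gamma\Phi}$ solves the backward heat equation (or $\Phi$ does, if $\gamma=0$). This is Parisi's Gaussian recursion. For $s<Q$,

$$\Phi\ge0,\qquad\Phi'\ge0,\qquad 0\le\Phi''\le1/w(s),\qquad\Phi'''\ge0. \tag{2.6}$$

The first three lower bounds are preserved by the recursion. For the upper bound, consider a step of length $\Delta$ and slope $m$ ending at $s'$. If $\Phi''(s',\cdot)\le1/w(s')$, the tilted Gaussian measure has variance at most $\Delta w(s')/w(s)$, by the Brascamp–Lieb inequality. Hence $\Phi''(s,\cdot)=(\mathrm{Var}-\Delta)/(m\Delta^2)\le1/w(s)$, and all the integrals converge. The case $m=0$ is immediate.

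The function $f=\Phi'''$ solves $\partial_sf+\frac12f''+\gamma\Phi'f'+3\gamma\Phi''f=0$. Its sign follows from the Feynman–Kac formula, after smoothing the final condition.

Itô's formula gives, for every square-integrable adapted $\alpha$,

$$\Phi(0,h)\ge\mathbb E\Big[\Phi\Big(Q,h+B_Q+\int_0^Q\gamma\alpha\Big)-\tfrac12\int_0^Q\gamma\alpha^2\Big]. \tag{2.7}$$

Equality holds for the martingale $\alpha_s=\Phi'(s,X_s)$, where $dX=\gamma\Phi'ds+dB$ and $X_0=h$. Take $\alpha=M$ and $h=-\lambda$. Since $\Phi(Q,h)=\max_{x\ge0}[xh-w(Q)x^2/2]$ and $\|M\|_w^2=w(Q)\Gamma(Q)-\int\gamma\Gamma$, we obtain

$$\Psi=\Phi(0,-\lambda),\qquad M_s=\Phi'(s,X_s),\qquad u_s=\Phi''(s,X_s) \tag{2.8}$$

for the maximizer. For $k=1$, $\mathcal P-aQ$ is the zero temperature limit of the one-step functional of [2]. In their notation, $\gamma=\beta\eta$ above the kink and $w(Q)=2(\tilde a-q)$.

A general $w$ is an increasing limit of functions $w_n\in\mathcal W_n$ with $w_n(0)=w(0)$: take maxima of supporting lines. The maximizers $M^n$ are bounded in $L^2$. Along a subsequence with weak limit $M'$, we have $\lim\Psi(\lambda,w_n)\le\mathcal L_{w_j}(M')$ for each $j$. Letting $j\to\infty$ shows that $\Psi(\lambda,w_n)\downarrow\Psi(\lambda,w)$. Strong concavity then gives

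$$\tfrac12\|M^n-M\|_{w_n}^2\le\Psi(\lambda,w_n)-\Psi(\lambda,w)\to0 .$$

So $\mathcal E=\inf_k\mathcal E_k$, $u^n\to u$ in $L^2$, and $0\le u\le1/w(0)$.

We next need the optimality conditions, analogous to those for Ising spins [12].

**Lemma 1.** *For $Q>1$ the infimum $\mathcal E(Q)$ is attained. At any minimizer, $M_0=1$, $\mathcal E(Q)=\mathbb E[M_QB_Q]$ and $S\subset[1,Q]$. Moreover*

$$G(s):=\int_s^Q(\Gamma(r)-r)\,dr\ge0,\qquad G=G'=0\ \text{ on }S. \tag{2.9}$$

*Proof.* The maximum of $\mathcal L_w$ at fixed $M_0$ is concave in $M_0$, so minimizing over $\lambda$ amounts to imposing $M_0=1$. Replacing $w$ by $\max(w,w(1))$ then raises $\int w$ by at most $w(1)-w(0)$, and raises $\|M\|_w^2$ by at least this amount. We may therefore take a minimizing sequence that is constant on $[0,1]$.

Testing with $M\equiv m$ gives $\mathcal P\ge\lambda(1-m)+\frac12(1-m^2/Q)\int w$. The choices $m=1,0,2$ bound $\int w$ and $|\lambda|$. A subsequence thus converges, locally uniformly on $[0,Q)$.

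In (2.3) it suffices to use martingales that are constant near $Q$. Hence $\Psi$ is lower semicontinuous, and by Fatou's lemma the limit is a minimizer. It has $w(0)>0$, since otherwise multiples of $M_Q=(B_1-\lambda)_+$ would make $\Psi$ infinite.

Since the maximizer is unique and depends continuously on the parameters, we can differentiate at fixed $M$. Varying $\lambda$ gives $M_0=1$. The derivative of $2\mathcal P$ in a direction $\chi$ with $|\chi|/w$ bounded is $\int\chi\,(dr-d\Gamma)-\chi(0)$. The directions

$$\chi=\pm1,\qquad \chi=(r-s)_+,\qquad \chi=\pm(w-w(0))$$

give respectively $\Gamma(Q)=Q$, $G(s)\ge0$ and $\int G\,d\gamma=0$. Because $\Gamma\ge1$, $G$ is strictly decreasing on $[0,1]$. This yields $S\subset[1,Q]$ and (2.9). Finally, $\chi=\pm w$ gives $\int w=\|M\|_w^2$, whence $\mathcal E(Q)=\mathbb E[M_QB_Q]$. ∎

**Proposition 2.** *$N^{-1}\max F_J\to e(a)$ in probability.*

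*Proof.* Let $H(x)=(2N)^{-1/2}\sum_{i,j}g_{ij}x_ix_j$, with independent standard Gaussians $g_{ij}$. Then $F_J$ is distributed as $H-a|x|^2$, up to diagonal terms of size $o(1)|x|^2$. With high probability $|H(x)|\le2|x|^2$ for all $x$, so a small rescaling of $x$ has a small cost.

Guerra's interpolation [13], as in [14, Section 2], applies at every $N$ to any finite set of configurations with equal self-overlap. Use $x(h-\lambda)\le\frac12w(Q)x^2+\Phi(Q,h-\lambda)$ for $x\ge0$, let the temperature vanish, and exhaust the sphere. For $w\in\mathcal W_k$ this gives

$$\frac1N\,\mathbb E\max_{x\ge0,\ |x|^2=NQ}\Big[H(x)-\lambda\sum_ix_i\Big]\le\mathcal P(Q,\lambda,w)-\lambda . \tag{2.10}$$

Fix $\delta>0$. By Gaussian concentration and rescaling, each $Q$ has a neighbourhood of self-overlaps on which $F_J/N\le\mathcal E(Q)-aQ+\delta$ with high probability. Finitely many of these cover $[1,Q_0]$.

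A point with larger self-overlap can be scaled down to $Q_0$, which lowers $\sum x_i$. Apply (2.10) with $w\equiv\varepsilon$ and $\lambda=t\sqrt{Q_0}$. With $g$ a standard Gaussian,

$$H(x)/|x|^2\le t/\sqrt{Q_0}+\varepsilon/2+\mathbb E(g-t)_+^2/(2\varepsilon)+o(1).$$

This is below $a/3$ for suitable $\varepsilon,t$ and all large $Q_0$. Such points have $F_J/N\le-aQ_0/2$, which proves the upper bound.

For the lower bound we use Panchenko's theorem [14, Theorem 2], for the spins $(x_i,1)$ with no interaction in the second component. It reads as follows. Let $\nu$ be uniform on a finite set $V\subset[0,\infty)$, and let $(m,Q)$ lie in the convex hull of $\{(v,v^2):v\in V\}$. Restrict the integral in $(\beta N)^{-1}\mathbb E\log\int e^{\beta H}d\nu^{\otimes N}$ to configurations whose first two empirical moments are within $\varepsilon$ of $(m,Q)$. Its lower limit, as $N\to\infty$ and then $\varepsilon\to0$, is at least

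$$\inf_{\lambda,b,\gamma}\Big\{\Phi_\beta(0,0)+\lambda m+bQ-\tfrac12\int_0^Qs\gamma(s)\,ds\Big\}. \tag{2.11}$$

Here $\gamma$ is a non-decreasing step function with values in $[0,\beta]$. The function $\Phi_\beta$ solves the equation in (2.5) with final value $\beta^{-1}\log\int e^{\beta(vh-\lambda v-bv^2)}d\nu(v)$.

Take $Q>1$ and $M$ from Lemma 1. Since $u$ is bounded, $M_Q$ has all moments. Round $M_Q$ down to the grid $\mathbb Z/n$, cap it at $n$, and rescale it to have second moment $Q$. The resulting variable $\sigma$ satisfies $\|\sigma-M_Q\|_2=O(1/n)$.

Let $V$ be its set of values and $m=\mathbb E\sigma$. Apply (2.7) to $\Phi_\beta$ with $\alpha_s=\mathbb E[\sigma\mid\mathcal F_s]$. The expression in (2.11) is at least

$$\mathbb E[\sigma B_Q]+\tfrac12\int\gamma\,(\mathbb E\alpha_s^2-s)\,ds-\frac{\log|V|}\beta\ \ge\ \mathcal E(Q)-O\Big(\frac\beta n+\frac{\log n}\beta\Big),$$

because $\int\gamma(\Gamma-s)\,ds=\int G\,d\gamma\ge0$. The free energy is at most the expected maximum. Take $\beta=\sqrt n\to\infty$ and rescale the configurations onto (1.1). Concentration gives the lower bound $\mathcal E(Q)-aQ$.

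For $Q=1$, the choice $w\equiv-\lambda\to\infty$ shows $\mathcal E(1)\le0$, and the point $x_i\equiv1$ suffices. ∎

## 3. The fitness at small self-interaction

Write $\Theta(z)=\mathbb P(g>z)$ and $p(s)=\Theta(\lambda/\sqrt s)$. The following estimate holds for every order parameter and is the basis of all three theorems.

**Lemma 3.** *For $\lambda\ge0$ and $w\in\mathcal W$,*

$$\frac12\int_0^Q\frac{p}{w}\,ds\le\Psi(\lambda,w)\le\int_0^Q\frac pw\,ds. \tag{3.1}$$

*Proof.* Let $\tau$ be the first time at which $B$ reaches $\lambda$. Pathwise,

$$B_Q-\lambda\le\int_0^Q1_{\tau\le s}\,dB_s .$$

(Inequalities of this type are familiar from model-free hedging [15].) Since $M_Q\ge0$,

$$\mathcal L_w(M)\le\int_0^Q\mathbb E\big[u_s1_{\tau\le s}-\tfrac12wu_s^2\big]ds\le\int_0^Q\frac{\mathbb P(\tau\le s)}{2w}\,ds .$$

The reflection principle gives $\mathbb P(\tau\le s)=2p(s)$, and hence the upper bound.

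For the lower bound, write $1/w(s)=\mu((s,Q])$ with $\mu$ a positive measure, and take

$$M_Q=\int(B_r-\lambda)_+\,\mu(dr).$$

Since $\mathbb E(B_r-\lambda)_+^2=\int_0^rp$, we have $\mathbb E[M_Q(B_Q-\lambda)]=\int p/w$. Represent $(B_r-\lambda)_+$ as $m^r+\int_0^ru^r\,dB$. The Cauchy–Schwarz inequality gives

$$w(0)M_0^2\le\int(m^r)^2\mu(dr),\qquad w(s)u_s^2\le\int_{r>s}(u^r_s)^2\mu(dr).$$

Taking expectations and summing, $\|M\|_w^2\le\int\mathbb E(B_r-\lambda)_+^2\,\mu(dr)=\int p/w$. ∎

Rescale time to $[0,1]$ and define

$$D_k(z)=\inf_{w\in\mathcal W_k}\Big(\int_0^1w\,dt\int_0^1\frac{\Theta(z/\sqrt t)}{w}\,dt\Big)^{1/2}. \tag{3.2}$$

Each $\mathcal W_k$ is a cone. Optimizing over multiples of $w$ in (3.1) gives, for $z\ge0$,

$$z\sqrt Q+QD_k(z)\le\inf_{w\in\mathcal W_k}\mathcal P(Q,z\sqrt Q,w)\le z\sqrt Q+\sqrt2\,QD_k(z). \tag{3.3}$$

This and the bounds below also hold for $\mathcal W$.

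Negative $\lambda$ will play no role. Indeed, $M_Q=\frac12(B_Q)_+$ has $\|M\|_w^2\le\int w$, and $M_0\ge1$ when $Q\ge8\pi$. For $\lambda<0$ it therefore gives $\mathcal P\ge Q/4$, far above the values of order $\sqrt{Q\log Q}$ that occur below.

The function $e^{x^2/2}\Theta(x)$ decreases, and $xe^{x^2/2}\Theta(x)$ increases. Therefore

$$\sqrt t\,e^{-z^2(1-t)/2t}\le\frac{\Theta(z/\sqrt t)}{\Theta(z)}\le e^{-z^2(1-t)/2}, \tag{3.4}$$

$$D_k(z')\ge e^{(z^2-z'^2)/4}D_k(z)\qquad(0\le z'\le z). \tag{3.5}$$

Cauchy–Schwarz gives $D(z)\ge\int_0^1\Theta(z/\sqrt t)^{1/2}dt$. The convex function $w=e^{-z^2(1-t)/4}$ matches this bound asymptotically, by (3.4). Thus

$$D(z)\sim4z^{-2}\,\Theta(z)^{1/2}\qquad(z\to\infty). \tag{3.6}$$

We now optimize over $Q$. If $\sqrt2D_k(z)<a$, the upper bound in (3.3) gives

$$a\,e_k\le\frac{z^2}{4\,(1-\sqrt2D_k(z)/a)} . \tag{3.7}$$

For a lower bound choose $\sqrt Q=z/2a$, with $z^2$ of order $L$. Writing $\xi=(z'^2-z^2)/4$, we get

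$$a\,e_k\ge\frac{z^2}4+\inf_{z'\ge0}\Big[\frac{2z\xi}{z+z'}+\frac{z^2D_k(z')}{4a}\Big]. \tag{3.8}$$

Suppose that $\kappa=z^2D_k(z)/4a$ lies between two positive constants. For $\xi\le0$ the bracket is at least $2\xi+\kappa e^{-\xi}$, by (3.5). For $\xi\ge0$ its first term is non-negative, and large when $\xi$ is large. Hence

$$c\,a\le z^2D_k(z)\le Ca\quad\Longrightarrow\quad a\,e_k=\frac{z^2}4+O(1), \tag{3.9}$$

uniformly in $k$.

To obtain Theorem 1, choose $z$ with $\Theta(z)=a^2$. Then $z^2/4=L-\frac14\log(8\pi L)+o(1)$, and $\kappa\to1$ by (3.6). Only bounded $\xi$ matters in (3.8). There the bracket equals $\xi+e^{-\xi}+o(1)\ge1+o(1)$. Applying (3.7) at the point $z'$ with $\xi=\frac12\log2$ gives

$$a\,e\le z^2/4+\tfrac12\log2+1+o(1).$$

Together with Proposition 2, this proves Theorem 1. ∎

## 4. Error of the finite-step solutions

By (3.2) and (3.4), the optimal $w$ should imitate an exponential. We now measure how well a polygon can do so. Let

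$$A_k(\Lambda)=\inf_v\int_0^\Lambda v\,d\tau\int_0^\Lambda\frac{e^{-\tau}}{v}\,d\tau ,$$

where $v=v_0+\sum_{j=1}^km_j(T_j-\tau)_+$, with $v_0>0$ and $m_j\ge0$.

For an upper bound on $D_k$, substitute $\tau=z^2(1-t)/2$ in (3.2). For a lower bound, restrict both integrals to $t\ge\frac12$ and substitute $\tau=z^2(1-t)$. Then (3.4) gives

$$\tfrac12\,\Theta(z)A_k(z^2/2)\le z^4D_k(z)^2\le4\,\Theta(z)A_k(z^2/2). \tag{4.1}$$

**Lemma 4.** *For all $k\ge0$ and $\Lambda\ge1$, we have $c\,\ell_k(\Lambda)\le A_k(\Lambda)\le C\ell_k(\Lambda)$.*

*Proof.* For the upper bound put $T_0=\Lambda$ and $T_{j+1}=6\log T_j$. Stop at the first index $n$ for which $n=k$ or $T_n<64$. Then $T_{j+1}\le T_j/2$ for $j<n$. By induction $T_j\le30\,\ell_j(\Lambda)$, so $T_n\le64\,\ell_k(\Lambda)$.

If $n=0$, take $v=1$. Otherwise take

$$v=T_0^{-2}+\sum_{0<j<n}T_j^{-2}(1-\tau/T_j)_++(1-\tau/T_n)_+ .$$

Then $\int v\le T_n+\sum_{j<n}T_j^{-1}\le CT_n$. Also, $v\ge\frac12$ on $[0,T_n/2]$, $v\ge T_j^{-2}/2$ on $[T_{j+1}/2,T_j/2]$ for $j<n$, and $v\ge T_0^{-2}$ everywhere. Thus

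$$\int_0^\Lambda\frac{e^{-\tau}}v\,d\tau\le2+2\sum_{j<n}T_j^2e^{-T_{j+1}/2}=2+2\sum_{j<n}T_j^{-1}\le C .$$

For the lower bound, normalize $\int e^{-\tau}/v=1$ and put $A=\int v$. Cauchy–Schwarz gives $A\ge\frac12$. Since $v$ is non-increasing, $v(\tau)\ge e^{-\tau-1}$ for $\tau\le\Lambda-1$.

Let $0=t_0<\dots<t_{n+1}=\Lambda$, with $n\le k$, delimit the linear pieces of $v$. The area under each piece is at least $\frac12v(t_i)(t_{i+1}-t_i)$ and at most $A$. With $b=6A$, this implies

$$t_{i+1}\le t_i+be^{t_i}.$$

The inequality is trivial when $t_i>\Lambda-1$. The numbers $s_i=t_i+2b$ therefore satisfy $s_1\le3b$ and $s_{i+1}\le4be^{t_i}\le e^{s_i}$. Taking $n$ logarithms gives $\ell_k(\Lambda)\le\ell_n(\Lambda)\le3b=18A$. ∎

Now choose $z$ such that $\Theta(z)\,\ell_k(L)=a^2$. Since $1\le\ell_k(L)\le L$, uniformly in $k$ we have

$$z^2/4=L-\tfrac14\log L+\tfrac12\log\ell_k(L)+O(1).$$

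Induction gives $\ell_k(Kx)\le K\ell_k(x)$ for $K,x\ge1$. So $\ell_k(z^2/2)$ is comparable with $\ell_k(L)$. By (4.1) and Lemma 4, the hypothesis of (3.9) holds. Subtracting (1.3), and using $\log\ell_k(L)=\ell_{k+2}(1/a)+O(1)$, proves Theorem 2. ∎

## 5. The exact order parameter

We first locate $Q$ and $\lambda$. Taking $z=\sqrt{2\log Q}$ in (3.3) gives $\mathcal E(Q)\le(1+o(1))\sqrt{2Q\log Q}$ as $Q\to\infty$. At a minimizer, both $\lambda$ and $QD(\lambda/\sqrt Q)$ are at most $\mathcal E(Q)$. By (3.6) and the monotonicity of $D$,

$$\mathcal E(Q)\sim\lambda\sim\sqrt{2Q\log Q}. \tag{5.1}$$

After rescaling time to $[0,1]$, $\mathcal P$ is continuous in $Q$, so $\mathcal E$ is upper semicontinuous. The supremum defining $e(a)$ is therefore attained. By (5.1), any optimal triple has $Q\sim L/a^2$ and $\lambda\sim2L/a$.

Fix such a triple. Put $z=\lambda/\sqrt Q$, so that $y(s)\ge z^2\to\infty$, and define

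$$\omega(s)=y^{-1}e^{-y/4}.$$

This function is increasing and convex in $s$.

To bound $w$ from below, add to $M_Q$ a small multiple of a non-negative $\mathcal F_s$-measurable variable, with $s<Q$. Maximality of $M$ gives

$$B_s-\lambda\le w(0)M_0+\int_0^sw\,dM=w(s)M_s-\int_0^sM\,dw\le w(s)M_s .$$

Hence $w(s)^2\Gamma(s)\ge s\,\mathbb E(g-\sqrt y)_+^2\ge s\,\omega(s)^2$, and this extends to $s=Q$ by a limit. On $S$ we have $\Gamma(s)=s$, so $w\ge\omega$ there. The function $w$ is constant before $q_0$ and affine on the gaps of $S$. Convexity and monotonicity of $\omega$ then yield

$$w\ge\omega\quad\text{on }(0,Q). \tag{5.2}$$

We next show that $\Gamma'=\mathbb Eu^2$ is small wherever $w$ greatly exceeds $\omega$.

**Lemma 5.** *Let $z$ be large, and let $w\in\mathcal W_k$ satisfy $w\ge\omega/2$. With $y=y(t)$ and $R=w(t)/\omega(t)$, for $0<t<Q$,*

$$\mathbb Eu_t^2\le Cy^9\big(R^{-1/400}+e^{-y/400}\big)+Ce^{-z^2/10}. \tag{5.3}$$

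*Proof.* The upper bound of Lemma 3, applied on $[t,Q]$, gives for $h<0$

$$\Phi(t,h)\le\int_t^Q\frac{e^{-h^2/2(r-t)}}{w(r)}\,dr . \tag{5.4}$$

By (2.6) and Taylor's formula, $\Phi(t,0.9h)\ge h^2\Phi''(t,h)/200$. Thus

$$\Phi''(t,h)\le\frac{200}{h^2}\int_t^Q\frac{e^{-0.4h^2/(r-t)}}{w(r)}\,dr. \tag{5.5}$$

Put $\varepsilon=t/\lambda$, so that $1\le Q/\varepsilon^2\le y^2$. Let $\sigma$ be the first time at which $X$ reaches $-\varepsilon$, or $t$ if that is earlier. By Girsanov's theorem, Itô's formula and (2.5), the law of $X$ up to $\sigma$ has density

$$\exp\Big(\gamma(\sigma)\Phi(\sigma,X_\sigma)-\int_{[0,\sigma]}\Phi(s,X_s)\,d\gamma(s)\Big)$$

with respect to Brownian motion started at $-\lambda$. Convexity gives $w(r)\ge\gamma(s)(r-s)$ for $r>s$. By (5.4), the exponent is therefore at most

$$\int_0^Qe^{-\varepsilon^2/2v}\,\frac{dv}v\le C+\log(Q/\varepsilon^2).$$

So the density is at most $Cy^2$. We now split the expectation of $u_t^2=\Phi''(t,X_t)^2$ over three events.

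(i) *$X_t\le-0.9\lambda$.* Insert $1/w(r)\le2y(r)e^{y(r)/4}$ in (5.5). This gives

$$u_t\le C\lambda^{-2}\int_0^Qy(r)e^{-0.07y(r)}dr\le Ce^{-z^2/20}.$$

(ii) *$X$ reaches $-\varepsilon$ by time $t$.* The probability is at most $Cy^2e^{-(\lambda-\varepsilon)^2/2t}\le Cy^2e^{-y/2}$. Since $u_t\le1/w(t)$, the contribution is at most $Cy^4R^{-2}$.

(iii) *$X$ stays below $-\varepsilon$, and $X_t=-x$ with $\varepsilon<x<0.9\lambda$.* On this event $X_t$ has density at most $Cy^2t^{-1/2}e^{-(\lambda-x)^2/2t}$. By (5.5), the contribution is at most $Cy^7\sup_{x,r}U$, where $t<r<Q$ and

$$U=w(r)^{-2}\exp\Big(-\frac{0.8x^2}{r-t}-\frac{(\lambda-x)^2}{2t}\Big).$$

We always have $w(r)^{-2}\le4y^2e^{y(r)/2}$. If $r\ge200t$, then $(\lambda-x)^2/2t\ge y/200$ gives $U\le4y^2e^{-y/400}$.

If $r<200t$, put $d=y-y(r)\ge0$. Minimizing over $x$,

$$\frac{0.8x^2}{r-t}+\frac{(\lambda-x)^2}{2t}\ge\frac{\lambda^2}{2r-\frac34(r-t)}\ge\frac{y(r)}2+\frac d{1600}.$$

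Using also $w(r)\ge w(t)$, we obtain

$$U\le4y^2\min\big(1,R^{-2}e^{d/2}\big)\,e^{-d/1600}\le4y^2R^{-1/400}.$$

The last step uses $\min(1,b)\le b^{1/800}$. Adding the three contributions proves (5.3). ∎

The approximations $w_n$ of Section 2 eventually exceed $\omega/2$, and $u^n\to u$ in $L^2$. So (5.3) holds for the optimal $w$, at almost every $t$. Set $\bar\omega=y^{4000}\omega$, which is increasing in $s$ when $z$ is large. For small $a$ we conclude that

$$\Gamma'\le\tfrac14\quad\text{almost everywhere on }\{w\ge\bar\omega\}. \tag{5.6}$$

We combine this with (2.9) and $G''=1-\Gamma'\le1$.

**The lowest overlap.** For $t\le0.9q_0$ we have $w(t)=w(q_0)\ge\omega(q_0)\ge\bar\omega(t)$. Hence $\Gamma(t)\le1+t/4$ and $G'(t)\ge\frac34t-1$. If $q_0>2$, this gives

$$G(0.9q_0)\ge\tfrac38\big(0.9q_0-\tfrac43\big)^2>q_0^2/50 .$$

But $G(q_0)=G'(q_0)=0$ and $G''\le1$ give $G(0.9q_0)\le q_0^2/200$. Therefore $q_0\le2$.

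**The gaps.** Let $(s_1,s_2)$ be a gap of $S$, of length $\Delta$, and let $I=[s_1+\Delta/8,\,s_2-\Delta/8]$. At both ends of $I$ we have $G\le\Delta^2/128$. If $w\ge\bar\omega$ throughout $I$, then $G''\ge\frac34$ there. At the midpoint this would give

$$G\le\frac{\Delta^2}{128}-\frac38\Big(\frac{3\Delta}8\Big)^2<0,$$

contrary to (2.9). So some $t\in I$ has $w(t)<\bar\omega(t)$. Since $w$ is positive and affine on the gap,

$$\omega(s_2)\le w(s_2)\le8w(t)<8\bar\omega(t). \tag{5.7}$$

Taking logarithms gives $y(t)-y(s_2)\le C\log y(t)$, and hence $y(t)-y(s_2)\le C\log y(s_2)$. Since $s_2-t\ge\Delta/8$,

$$\Delta\le Cs_2\,\frac{\log y(s_2)}{y(s_2)} . \tag{5.8}$$

This implies (1.6).

**The upper bound on $w$.** By (5.7), $w\le8\bar\omega$ at the right end of every gap. Any other point $s\in S\setminus\{q_0\}$ is a limit from the left of points of $S$. Between such points $\Gamma'$ has average 1, so (5.6) and continuity give $w(s)\le\bar\omega(s)$. Monotonicity of $w$ and (1.6) extend the bound to $[q_0,Q)$, with a larger power of $y$. With (5.2), this proves (1.5).

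**The number of steps.** The density of $S/Q$ follows from (5.8), $q_0\le2$ and $z^2\sim4L$. On $[q_0,Q]$ the variable $y$ covers $[z^2,\lambda^2/2]$. By (1.6), $S$ therefore has at least $c\lambda^2/\log\lambda\ge c'L/a^2$ points.

Finally, suppose that $e_k(a)=e(a)$. Then $\mathcal E_k(Q)=\mathcal E(Q)$ at an optimal $Q$. Apply the compactness argument of Lemma 1 to a minimizing sequence in $\mathcal W_k$; the replacement of $w$ by $\max(w,w(1))$ preserves this class. The limit is a minimizer with $|S|\le k+1$, which is impossible for $k\le cL/a^2$. Theorem 3 is proved. ∎

## 6. Conclusions

At small self-interaction the fitness diverges as $a^{-1}\log(1/a)$. Every finite-step solution reproduces this leading term, but for each fixed $k$ its error grows faster than $1/a$. The exact solution has at least $c\,a^{-2}\log(1/a)$ levels, which become dense in the range of overlaps and follow the profile (1.5).

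We have not proved that $S$ is infinite, or an interval, at a fixed small $a$. We have also only bounded the term $\theta(a)$ in (1.3), without showing that it converges.
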